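\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\us}{\upsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\defeq}{\triangleq}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

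\title{On Universally Decodable Matrices\\ for an Unbounded Number of Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Universally decodable matrices (UDMs) protect an information vector sent over
$L$ parallel channels, each of which erases an unknown suffix. Over a fixed
field, a large number of channels forces an overhead: the receiver needs more
symbols than the vector has entries. Algebraic curves give overhead $O(L)$,
which is the optimal order, but the matrices have to be redesigned as $L$
grows. Families to which channels can be added indefinitely go back to Sobol'
(1967), and the best bound for them has remained of order $L\log L$. We
construct, over every finite field, one infinite family whose first $L$ members
have overhead $O(L\log\log L)$, for all $L$ and all information lengths at
once. The implied constant is absolute. The same matrices generate an
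infinite-dimensional digital sequence whose first $s$ coordinates form a
$(t,s)$-sequence with $t=O(s\log\log s)$. The construction carries the
information up a tower of curves by means of the Frobenius map, and it applies
a random $2\times2$ matrix at each step.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:}
11K38, 11R58, 94B05, 94B27

\medskip
\noindent\textbf{Index terms} --- Universally decodable matrices, slow fading
channels, rateless codes, digital $(t,s)$-sequences, extensibility in the
dimension, Artin--Schreier towers.

\section{Introduction}
\label{sec:intro}

Let $q$ be a power of a prime $p$, and write $[M]\defeq\{0,\ldots,M-1\}$.
Tavildar and Viswanath~\cite{TV} reduced the design of codes for parallel slow
fading channels to the following erasure problem. A vector $\vu\in\F_q^K$ is to
be conveyed over $L$ channels, and channel $\ell$ is fed with the entries of
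$\mA_\ell\vu$, where $\mA_\ell$ is a matrix over $\F_q$. The channel delivers
the first $\us_\ell$ of these entries and loses the rest. The transmitter does
not know the numbers $\us_\ell$. The matrices are called universally decodable
matrices (UDMs) if $\vu$ can be recovered whenever $\sum_\ell\us_\ell\ge K$.

Vontobel and Ganesan~\cite{VG} constructed UDMs from Pascal's triangle for all
$L\le q+1$, and showed that for square matrices with $K\ge2$ no larger $L$ is
possible. To go further they proposed to require recovery only when
$\sum_\ell\us_\ell\ge K+t$. We call $t$ the overhead. They asked how $L$ and
$t$ are related, and whether constructions other than the one from an algebraic
curve are needed. In that construction~\cite{RT,LGV}, a curve of genus $g$ with
$L$ rational points gives $t=g$. Suitable curves therefore give $t=O(L)$, and
for fixed $q$ this order is optimal.

However, a curve has only finitely many rational points. Once they are used up,
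a further channel requires a new curve, and this changes all the matrices. Such
a change is impossible when the channels are successive fading blocks of a
rateless transmission (see e.g.~\cite{FLEP}), because the earlier blocks have
already been sent. What is needed there is a single infinite family
$\mA_0,\mA_1,\ldots$ whose first $L$ members have a small overhead $t(L)$, for
every $L$ and every $K$.

This problem has a long history in numerical integration, where the matrices
generate digital $(t,s)$-sequences~\cite{Nbook} and channels are called
coordinates. The Pascal matrices appear there in the work of
Faure~\cite{Faure}, and the bound $O(L)$ for a prescribed $L$ is due to
Niederreiter and Xing~\cite{NX}. Infinite families were given by
Sobol'~\cite{Sobol} for $q=2$ and by Niederreiter~\cite{N88} for all $q$; see
also~\cite{FL}. They have $t(L)$ of order $L\log L$, and this is their true
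order~\cite{DN}. One can also use places of higher degree on a fixed
curve~\cite{XN}, but the resulting bound contains the sum of the degrees of $L$
places, which is again of order at least $L\log L$. Uniformly random matrices
do not help, since they almost surely generate no $(t,s)$-sequence at
all~\cite[Sec.~3.2]{Pil}. To our knowledge, no infinite family with
$t(L)=o(L\log L)$ was known over any finite field.

In this paper we construct an infinite family with
\begin{equation}
  t(L)\le C\,L\,\bigl(1+\log_p(1+\log_p L)\bigr)\qquad\text{for all }L\ge1,
  \label{eq:main}
\end{equation}
where $C$ is an absolute constant. Every family has $t(L)\ge L/(q+1)-1$. So,
for fixed $q$, the price of not knowing $L$ in advance drops from a factor
$\log L$ to a factor of at most $O(\log\log L)$. We do not know whether this
last factor can be removed.

The new feature is that the channels do not live on one curve. Each group of
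channels has its own curve, whose genus is comparable to the number of earlier
channels, and the information is transferred from each curve to the next. The
transfer rests on the fact that a function field has degree $p$ over its
subfield of $p$-th powers. For the rational function field this is the
self-similarity of Pascal's triangle modulo $p$, which gives the tensor product
formula in~\cite[Cor.~18]{VG}. The transfer respects the earlier channels, but
it distorts pole orders too much. A random matrix of determinant one repairs
the distortion.

Several ingredients have precedents. Regarding a vector bundle as the direct
image of a line bundle on a covering curve is familiar from spectral
curves~\cite{BNR}. Fibre products of Artin--Schreier curves in which points
split because a trace vanishes were used in~\cite{GV}. The first moment
argument is in the spirit of the Minkowski--Hlawka theorem. Counting classes of
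erasure patterns instead of the patterns themselves is close to arguments of
Xing~\cite{Xing} and of Bukh and Chao~\cite{BC}.

Sec.~\ref{sec:udm} defines extensible UDMs. Sec.~\ref{sec:modify} introduces
the curves and the two operations that we apply to the information.
Sec.~\ref{sec:construction} contains the construction and the main theorem,
Sec.~\ref{sec:decodability} proves the theorem from three lemmas, and
Sec.~\ref{sec:conclusions} lists open questions. The longer proofs are deferred
to App.~\ref{sec:proofs}, and App.~\ref{sec:ff} states the standard facts on
function fields that we use. Throughout, the constants implied by $O(\cdot)$
are absolute.

\section{Extensible Universally Decodable Matrices}
\label{sec:udm}

Let $\mA_0,\mA_1,\ldots$ be matrices over $\F_q$ whose rows and columns are
indexed by the non-negative integers. A \emph{pattern} is a tuple
$\us=(\us_0,\ldots,\us_{L-1})$ of non-negative integers, and
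$|\us|\defeq\sum_\ell\us_\ell$. We let $\mA(\us,K)$ be the $|\us|\times K$
matrix obtained by stacking the upper left $\us_\ell\times K$ corners of the
matrices $\mA_\ell$, $\ell\in[L]$.

\begin{Definition}
\label{def:udm}
The matrices $\mA_0,\mA_1,\ldots$ are \emph{extensible UDMs with overhead
$t(\cdot)$} if, for all positive integers $L$ and $K$ and all patterns $\us$ of
length $L$,
\begin{itemize}
\item[(U1)] $\mA(\us,K)$ has rank $K$ whenever $|\us|\ge K+t(L)$, and
\item[(U2)] $\mA(\us,K)$ has rank $|\us|$ whenever $|\us|\le K-t(L)$.
\end{itemize}
\end{Definition}

A few observations follow directly.
\begin{itemize}
\item (U1) is the decodability condition of Sec.~\ref{sec:intro}. It implies
  that the $N\times K$ corners of $\mA_0,\ldots,\mA_{L-1}$ are UDMs with
  threshold $K'=K+t(L)$ in the sense of~\cite[end of Sec.~4]{VG}, for all $N$
  and $K$.
\item (U2) is the condition for $\mA_0,\ldots,\mA_{L-1}$ to generate a digital
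  $(t(L),L)$-sequence.
\item Ranks do not change under field extension. Hence it suffices to construct
  extensible UDMs over $\F_p$.
\item (U1) forces $t(L)\ge L/(q+1)-1$; cf.~\cite{LGV}, and see~\cite{Sch} for
  (U2). Indeed, take $K=2$. The top row of each matrix annihilates one of the
  $q+1$ lines in $\F_q^2$. So some $\vu\ne0$ is annihilated by at least
  $L/(q+1)$ top rows, and (U1) allows at most $t(L)+1$.
\end{itemize}

\begin{Example}
\label{ex:classical}
We recall the classical construction. List the monic irreducible polynomials
$Q_0,Q_1,\ldots$ over $\F_q$ by increasing degree $d_\ell$, and view $\vu$ as a
polynomial $f$ of degree less than $K$. Channel $\ell$ carries the coefficients
of the $Q_\ell$-adic expansion of $f$. Rounding each $\us_\ell$ down or up to a
multiple of $d_\ell$ and applying the Chinese remainder theorem gives (U1) and
(U2) with $t(L)=\sum_{\ell\in[L]}(d_\ell-1)$. The first $q$ matrices are the
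identity matrix and the Pascal matrices of~\cite[Prop.~14]{VG}. Since
$d_\ell\sim\log_q\ell$, the overhead is asymptotic to $L\log_qL$.
\end{Example}

\section{Modifying the Information Vector}
\label{sec:modify}

From now on we work over $\F_p$. For $j\ge0$ let
$F_j\defeq\F_p(x,y_1,\ldots,y_j)$ and $\cO_j\defeq\F_p[x,y_1,\ldots,y_j]$,
where
\[
  y_i^p-y_i=h_i(x)\defeq(2x-1)(x^2-x)^{(i+1)p-1}\qquad(i\ge1).
\]
Let $g_j$ be the genus of $F_j$, and put
\[
  G_j\defeq(j+1)p^{j+1},\qquad \lambda_j\defeq1+\log_p(j+1).
\]

\begin{Lemma}
\label{lem:tower}
The field $F_j$ has degree $p^j$ over $\F_p(x)$, and $g_j<G_j$. The function
$x$ has a single pole $\infty$ in $F_j$, this place is rational, and $\cO_j$ is
the ring of functions without other poles. Moreover, there are distinct monic
irreducible polynomials $P_1,P_2,\ldots\in\F_p[x]$ with
$\deg P_n=O(1+\log_pn)$ that split completely in every $F_j$.
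\end{Lemma}

\begin{proof}
See App.~\ref{sec:proof:tower}.
\end{proof}

All ideals below are non-zero, and the degree of an ideal $\fa$ of $\cO_j$ is
$\deg\fa\defeq\dim_{\F_p}\cO_j/\fa$.

\begin{Definition}
\label{def:channels}
Cut the sequence $P_1,P_2,\ldots$ into consecutive blocks $\cP_0,\cP_1,\ldots$
with $|\cP_j|=(j+2)p^2$. The \emph{channels of level $j$} are the prime ideals
of $\cO_j$ above the members of $\cP_j$. We number all channels as
$\fp_0,\fp_1,\ldots$ in order of increasing level, and we write $j_\ell$ for
the level and $d_\ell$ for the degree of $\fp_\ell$. An ideal of $\cO_j$ is
\emph{admissible} if all its prime factors lie above members of
$\cP_0\cup\cdots\cup\cP_j$.
\end{Definition}

By Lemma~\ref{lem:tower} there are exactly $G_{j+1}$ channels of level $j$, and
every channel of level at most $j$ has degree $O(\lambda_j)$. Thus $d_\ell$
grows like $\log\log\ell$ at most, instead of the $\log\ell$ in
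Ex.~\ref{ex:classical}.

For $f\in F_j$ let $\deg_jf$ be the pole order of $f$ at $\infty$, with
$\deg_j0=-\infty$. Note that $\deg_jx=p^j$ and that $\deg_{j+1}f=p\deg_jf$. For
each $j$ we choose a local parameter at $\infty$ and use it to identify the
completion of $F_j$ with $\F_p((z))$. Then $\deg_j$ becomes the function $\deg$
with $\deg z^{-m}=m$, and $F_j\oplus F_j$ becomes a dense subspace of
\[
  V\defeq\F_p((z))\oplus\F_p((z)).
\]
The degree of a vector in $V$ is the larger of the degrees of its two entries.
We put $B(m)\defeq\{v\in V:\deg v\le m\}$ and normalize the Haar measure so
that $B(m)$ has volume $p^{2m}$. An $\F_p$-linear bijection $\theta$ of $V$ has
\emph{distortion at most $W$} if $|\deg\theta v-\deg v|\le W$ for all $v\ne0$.
Equivalently, $B(m-W)\subseteq\theta B(m)\subseteq B(m+W)$ for all $m$.

The first operation transfers the information from $\cO_j$ to $\cO_{j+1}$. Its
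prototype is the substitution
\[
  \sum_{r\in[p]}a_r^p\,x^r\ \longmapsto\ \sum_{r\in[p]}a_r\,y_{j+1}^r
  \qquad(a_r\in\cO_j),
\]
which we adjust so that admissible ideals are mapped to ideals.

\begin{Lemma}
\label{lem:transfer}
There is an absolute integer constant $c\ge2$ such that the following holds
with $W_j\defeq(p(j+2))^c\,p^j$. For every $j$ there is an $\F_p$-linear
bijection $\varphi_j:\cO_j\to\cO_{j+1}$ with these properties.
\begin{itemize}
\item[(a)] $\varphi_j(a^pf)=a\,\varphi_j(f)$ for all $a,f\in\cO_j$.
\item[(b)] If $\fa$ is an admissible ideal of $\cO_j$, then $\varphi_j(\fa)$ is
  an admissible ideal of $\cO_{j+1}$ of the same degree, and
  $\varphi_j(\fb^p\fa)=\fb\,\varphi_j(\fa)$ for every ideal $\fb$ of $\cO_j$.
\item[(c)] Applied to both entries, $\varphi_j$ extends to a bijection of $V$
  that satisfies (a) for all $f\in V$, has distortion at most $W_j$, and
  multiplies volumes by $p^{2(g_{j+1}-g_j)}$.
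\end{itemize}
\end{Lemma}

\begin{proof}
See App.~\ref{sec:proof:transfer}.
\end{proof}

The distortion $W_j$ exceeds the number of channels of level $j$ by a power of
$j$, that is, by a power of $\log L$. Simply adding it to the overhead would be
worse than Ex.~\ref{ex:classical}. The second operation removes this loss.

\begin{Lemma}
\label{lem:random}
Let $g\defeq g_j$ and let $R\ge10g+5$ be an integer. There is a random matrix
$\gamma\in\SL_2(\cO_j)$ that always has distortion at most $R+2g$ on $V$ and
satisfies
\[
  \Pr\bigl[\deg\gamma^{-1}v\le m\bigr]\le p^{\,m-\deg v-R+7g+4}
\]
for every non-zero $v\in V$ and every integer $m$.
\end{Lemma}

\begin{proof}
See App.~\ref{sec:proof:random}.
\end{proof}

A matrix in $\SL_2(\cO_j)$ maps $\fa\oplus\fa$ onto itself for every ideal
$\fa$ of $\cO_j$. So it randomizes the behavior at $\infty$ without affecting
divisibility. This is why we represent the information by a pair of functions.

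\section{A Construction of Extensible UDMs}
\label{sec:construction}

Fix the maps $\varphi_j$. Let $\gamma_0,\gamma_1,\ldots$ be independent, where
$\gamma_j\in\SL_2(\cO_j)$ is given by Lemma~\ref{lem:random} with
$R=R_j\defeq6W_j$. This value is allowed because $W_j\ge2G_j$. Define
bijections $\Phi_j:\cO_0\oplus\cO_0\to\cO_j\oplus\cO_j$ by
\[
  \Phi_0\defeq\mathrm{id},\qquad
  \Phi_{j+1}\defeq\varphi_j\circ\gamma_j\circ\Phi_j .
\]
They extend to bijections of $V$. Each step $\varphi_j\circ\gamma_j$ has
distortion at most $W_j+R_j+2g_j\le8W_j$. Since $W_{j+1}\ge2W_j$, the map
$\Phi_j$ has distortion at most $8W_j$.

For each channel $\ell$, choose $\F_p$-linear forms
$\xi_{\ell,0},\xi_{\ell,1},\ldots$ on $\cO_{j_\ell}\oplus\cO_{j_\ell}$ such
that, for every $m$, the first $2md_\ell$ of them have common kernel
$\fp_\ell^m\oplus\fp_\ell^m$. This is possible because these subspaces are
nested and have codimension $2md_\ell$. An information vector
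$\vu=(u_0,\ldots,u_{K-1})$, padded with zeros, is represented by
\[
  f_\vu\defeq\Bigl(\sum_ku_{2k}x^k,\ \sum_ku_{2k+1}x^k\Bigr)
  \in\cO_0\oplus\cO_0 .
\]
The matrix $\mA_\ell$ is defined by
\begin{equation}
  [\mA_\ell\vu]_n\defeq\xi_{\ell,n}\bigl(\Phi_{j_\ell}f_\vu\bigr)
  \qquad(n\ge0).
  \label{eq:def}
\end{equation}
In words, the information is carried up to the curve on which $\fp_\ell$ lives
and is expanded there at $\fp_\ell$. The matrix depends neither on $K$ nor on
the number of channels in use.

\begin{Theorem}
\label{thm:main}
There is an absolute constant $C$ such that, for every prime $p$, with
probability at least $1/2$ the matrices~\eqref{eq:def} are extensible UDMs over
$\F_p$ whose overhead satisfies~\eqref{eq:main}. In particular, extensible UDMs
with overhead $O(L\log\log(L+2))$ exist over every finite field.
\end{Theorem}

\begin{proof}
See Sec.~\ref{sec:decodability}.
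\end{proof}

\begin{Corollary}
\label{cor:sequence}
For every prime power $q$ there is an infinite-dimensional digital sequence
over $\F_q$ such that, for every $s$, its first $s$ coordinates form a digital
$(t,s)$-sequence with $t=O(s\log\log(s+2))$.
\end{Corollary}

\begin{proof}
This is (U2). As in~\cite{NX}, the columns of the generating matrices are
allowed to have infinitely many non-zero entries.
\end{proof}

Two comments on the scope of the theorem are in order.
\begin{itemize}
\item Randomness is used only once, in the design. After a successful choice of
  the $\gamma_j$, conditions (U1) and (U2) hold for every pattern without
  exception, and the receiver finds $\vu$ by solving a linear system.
\item The overhead is measured by the largest index of a channel in use, as is
  natural for a rateless transmission. For a small set of channels with large
  indices, Ex.~\ref{ex:classical} gives a better bound. Also, we have not tried
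  to make $C$ small, so the improvement is an asymptotic one.
\end{itemize}

\section{Decodability}
\label{sec:decodability}

Fix $L$ and let $J\defeq j_{L-1}$ be the highest level among the first $L$
channels. If $J\ge1$, then all channels of level $J-1$ are among them, and so
\begin{equation}
  G_J\le L .
  \label{eq:GL}
\end{equation}
For every $J\ge0$ it follows that $\lambda_J\le1+\log_p(1+\log_pL)$.

We first express the conditions imposed by all $L$ channels on the single curve
$F_J$. For $\ell\in[L]$ and $m\ge0$ let
$\fa_\ell(m)\defeq\varphi_{J-1}\circ\cdots\circ\varphi_{j_\ell}(\fp_\ell^m)$,
which means $\fp_\ell^m$ if $j_\ell=J$. By Lemma~\ref{lem:transfer}(b) this is
an ideal of $\cO_J$ of degree $md_\ell$, and
\begin{equation}
  \fa_\ell\bigl(m+p^{J-j_\ell}\bigr)=(\fp_\ell\cO_J)\cdot\fa_\ell(m).
  \label{eq:period}
\end{equation}
In particular $\fa_\ell(m)$ divides a power of $\fp_\ell\cO_J$, so ideals that
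belong to different channels are coprime. For $\vm=(m_0,\ldots,m_{L-1})$ let
$\fa(\vm)\defeq\prod_\ell\fa_\ell(m_\ell)$, an ideal of degree
$\sum_\ell m_\ell d_\ell$. For any ideal $\fa$ of $\cO_J$ let
\[
  \cM(\fa)\defeq\Phi_J^{-1}(\fa\oplus\fa)\subseteq\cO_0\oplus\cO_0 .
\]
Each $\gamma_j$ preserves $\fb\oplus\fb$ for all ideals $\fb$ of $\cO_j$.
Therefore
\begin{equation}
  \cM(\fa(\vm))=\bigl\{f\in\cO_0\oplus\cO_0:\
  \xi_{\ell,n}(\Phi_{j_\ell}f)=0\text{ for all }
  \ell\in[L],\ n\in[2m_\ell d_\ell]\bigr\}.
  \label{eq:kernel}
\end{equation}
Note that the ideals $\fa(\vm)$ do not depend on the random matrices.

\begin{Definition}
\label{def:good}
Let $\Delta$ be a positive integer. An ideal $\fa$ of $\cO_J$ is
\emph{$\Delta$-good} if
\[
  \cM(\fa)\cap B(\deg\fa-\Delta)=\{0\}
  \qquad\text{and}\qquad
  \cM(\fa)+B(\deg\fa+\Delta)=V .
\]
Two ideals $\fa,\fa'$ of $\cO_J$ are \emph{equivalent} if $\fa'=x^ew\,\fa$ for
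some integer $e$ and some $w\in F_J$ with $\deg_J(w-1)<-16W_J$.
\end{Definition}

There are infinitely many ideals $\fa(\vm)$, and we need all of them to be
good. The next three lemmas say that one ideal is very likely good, that
goodness depends only on the equivalence class, and that few classes occur.

\begin{Lemma}
\label{lem:one}
For every ideal $\fa$ of $\cO_J$ and every positive integer $\tau$, the
probability that $\fa$ is not $(12\tau+2G_J)$-good is at most
$2p^{22G_J-2\tau}$.
\end{Lemma}

\begin{proof}
See App.~\ref{sec:proof:one}.
\end{proof}

\begin{Lemma}
\label{lem:invariant}
For every outcome of the random matrices, an ideal that is equivalent to a
$\Delta$-good ideal is $\Delta$-good.
\end{Lemma}

\begin{proof}
Let $\fa'=x^ew\,\fa$, so that $\deg\fa'=\deg\fa+ep^J$. Consider the bijection
\[
  T\defeq\Phi_J^{-1}w\,\Phi_J=\mathrm{id}+\Phi_J^{-1}(w-1)\Phi_J
\]
of $V$. As $\Phi_J$ has distortion at most $8W_J$, the second summand strictly
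lowers the degree of every non-zero vector. Hence $T$ preserves degrees and
maps each $B(m)$ onto itself. Lemma~\ref{lem:transfer}(a) gives
$\Phi_J(x^{p^J}v)=x\,\Phi_J(v)$, and so $\cM(\fa')=x^{ep^J}T\cM(\fa)$. Here $x$
acts as an element of $F_0$, where it has degree one. Thus $x^{ep^J}T$ maps
$B(\deg\fa\pm\Delta)$ onto $B(\deg\fa'\pm\Delta)$.
\end{proof}

\begin{Lemma}
\label{lem:classes}
If $J\ge1$, the ideals $\fa(\vm)$ fall into at most $p^{O(L\lambda_J)}$
equivalence classes.
\end{Lemma}

\begin{proof}
See App.~\ref{sec:proof:classes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $J=0$, then $\Phi_J$ is the identity, and division with remainder shows that
every ideal of $\F_p[x]$ is $1$-good. If $J\ge1$, apply Lemma~\ref{lem:one} to
one ideal from each class in Lemma~\ref{lem:classes}. By~\eqref{eq:GL} there is
a $\tau=O(L\lambda_J)$ for which the failure probabilities add up to at most
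$2^{-L-1}$. Now sum over $L$ and use Lemma~\ref{lem:invariant}. With
probability at least $1/2$, for every $L$ all the ideals $\fa(\vm)$ are
$\Delta$-good, where $\Delta=\Delta(L)=O(L\lambda_J)$. Assume that this event
occurs, and put
\[
  d\defeq\sum_{\ell\in[L]}d_\ell,\qquad t(L)\defeq2d+2\Delta+2 .
\]
Since $d=O(L\lambda_J)$, this overhead satisfies~\eqref{eq:main}.

To prove (U1), let $|\us|\ge K+t(L)$ and $\mA(\us,K)\vu=0$. Take
$m_\ell\defeq\lfloor\us_\ell/(2d_\ell)\rfloor$ and $\fa\defeq\fa(\vm)$. Then
$f_\vu\in\cM(\fa)$ by~\eqref{eq:kernel}, and
\[
  \deg f_\vu\le K/2\le|\us|/2-d-\Delta\le\deg\fa-\Delta .
\]
As $\fa$ is $\Delta$-good, $\vu=0$.

To prove (U2), let $|\us|\le K-t(L)$. Take
$m_\ell\defeq\lceil\us_\ell/(2d_\ell)\rceil$ and $\fa\defeq\fa(\vm)$. The
$2\deg\fa$ linear forms in~\eqref{eq:kernel} have the common kernel $\cM(\fa)$,
which has codimension $2\deg\fa$ in $\cO_0\oplus\cO_0$. So they are linearly
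independent. As $\fa$ is $\Delta$-good, every coset of $\cM(\fa)$ in
$\cO_0\oplus\cO_0$ contains a pair $f$ with
\[
  \deg f\le\deg\fa+\Delta\le|\us|/2+d+\Delta\le K/2-1 .
\]
Such a pair equals $f_\vu$ for some $\vu\in\F_p^K$. Hence the forms remain
independent on $\F_p^K$, and the rows of $\mA(\us,K)$ are among them.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Over every finite field, one infinite family of matrices serves all numbers of
channels and all information lengths with overhead $O(L\log\log L)$. For fixed
$q$ this is within a factor $O(\log\log L)$ of what is possible when $L$ is
known in advance. The main open question is whether extensible UDMs with
overhead $O(L)$ exist. Our proof loses the factor $\log\log L$ in two places,
namely in the degrees of the channels and in Lemma~\ref{lem:classes}. It would
also be desirable to replace the random matrices $\gamma_j$ by explicit ones.
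Finally, our result does not decide whether curves give the smallest overhead
for a single prescribed $L$; that part of the question in~\cite{VG} remains
open.

\appendix

\section{Proofs}
\label{sec:proofs}

The labels (F1)--(F4) refer to App.~\ref{sec:ff}.

\subsection{Proof of Lemma~\ref{lem:tower}}
\label{sec:proof:tower}

Let $h$ be a non-trivial $\F_p$-linear combination of $h_1,\ldots,h_j$, and let
$i$ be the largest index that occurs in it. If $p$ is odd, then $h$ has degree
$2(i+1)p-1$. If $p=2$, then $h=x^{4i+2}+x^{4i+1}+\cdots$, and adding
$(x^{2i+1})^2+x^{2i+1}$ gives a polynomial of degree $4i+1$. In both cases the
equation $y^p-y=h$ is equivalent to one whose right-hand side has degree prime
to $p$ and at most $2(j+1)p-1$. By (F4), the extension $F_j/\F_p(x)$ has degree
$p^j$, the pole of $x$ is totally ramified, and
$g_j\le(p^j-1)((j+1)p-1)<G_j$.

The polynomials $Y^p-Y-h_i$ have derivative $-1$. So $\cO_j$ is finite \'etale
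over $\F_p[x]$, and hence it is the integral closure of $\F_p[x]$ in $F_j$.
This is the ring of functions with no pole outside $\infty$.

Let $k$ be a power of two and $Q\defeq p^k$. The equation $\alpha^Q+\alpha=1$
has $Q$ solutions in $\F_{Q^2}$, of which at most one lies in $\F_Q$. All
proper subfields of $\F_{Q^2}$ are contained in $\F_Q$, so the other solutions
have degree $2k$ over $\F_p$. For such a solution and every $i$,
\[
  h_i(\alpha)^Q=h_i(1-\alpha)=-h_i(\alpha).
\]
Thus $h_i(\alpha)$ has trace zero, and $Y^p-Y-h_i(\alpha)$ has $p$ roots in
$\F_p(\alpha)$. Therefore the minimal polynomial of $\alpha$ splits completely
in every $F_j$. We obtain at least $(p^k-1)/(2k)$ polynomials of degree $2k$,
and this number is at least $p^{k/2}$ for $k\ge16$. Listing them by increasing
degree gives $\deg P_n=O(1+\log_pn)$. \qed

\subsection{Proof of Lemma~\ref{lem:transfer}}
\label{sec:proof:transfer}

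Let $E$ be the free $\cO_j$-module of rank $p$. For
$\va=(a_0,\ldots,a_{p-1})\in E$ put
\[
  \iota(\va)\defeq\sum_ra_r^px^r\in\cO_j,\qquad
  \iota'(\va)\defeq\sum_ra_ry_{j+1}^r\in\cO_{j+1},\qquad
  \|\va\|\defeq p\max_r\deg_ja_r .
\]
The map $\iota'$ is an $\F_p$-linear bijection by the definition of
$\cO_{j+1}$. So is $\iota$. Indeed, its image is a ring that contains $x$ and
all $y_i=y_i^p-h_i(x)$. It is injective because $F_j/\F_p(x)$ is separable, so
that $x$ is not a $p$-th power in $F_j$. We will take
$\varphi_j\defeq\iota'\circ M\circ\iota^{-1}$ for a suitable
$M\in\SL_p(\cO_j)$. Then (a) is clear.

\emph{Choice of $M$.} Let $\fp$ be an admissible prime of $\cO_j$ with residue
field $k_\fp$. It splits completely, say $\fp\cO_{j+1}=\fP_1\cdots\fP_p$. For
every ideal $\fb$ of $\cO_j$, the ideal $\fb^p$ is generated by the $p$-th
powers of the elements of $\fb$, as one sees by localizing. Hence
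$\iota(\fp E)=\fp^p$, while $\iota'(\fp E)=\fp\cO_{j+1}$. For $0\le m\le p$,
the submodules $\iota^{-1}(\fp^m)$ and $\iota'^{-1}(\fP_1\cdots\fP_m)$ contain
$\fp E$ and have codimension $m\deg\fp$ over $\F_p$. So they define two
complete flags in the $k_\fp$-vector space $E/\fp E$. Choose
$M_\fp\in\SL_p(k_\fp)$ that maps the first flag to the second.

By Gaussian elimination, $M_\fp$ is a product of at most $2p^2$ elementary
matrices, i.e., matrices that differ from the identity in at most one
off-diagonal position. After inserting identity factors, it is a product of
$2p^4$ elementary matrices whose sequence of positions does not depend on
$\fp$. Let $\fn$ be the product of all admissible primes of $\cO_j$; its degree
is $O(p^{j+2}(j+2)^3)$. By the Chinese remainder theorem and (F2), we can lift
each factor, for all $\fp$ simultaneously, to an elementary matrix over $\cO_j$
with entries of degree at most $\deg\fn+2g_j$. Let $M$ be the product of these
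lifts. Then $M\equiv M_\fp$ modulo every admissible $\fp$. The entries of $M$
and of $M^{-1}$ have degree at most $2p^4(\deg\fn+2g_j)$, and so
\begin{equation}
  \bigl|\,\|M\va\|-\|\va\|\,\bigr|\le2p^5(\deg\fn+2g_j)\qquad(\va\ne0).
  \label{eq:M}
\end{equation}

\emph{Proof of (b).} We have $\fb^p\fa=\sum_{b\in\fb}b^p\fa$, so (a) gives
$\varphi_j(\fb^p\fa)=\fb\,\varphi_j(\fa)$. By the choice of $M$, we have
$\varphi_j(\fp^m)=\fP_1\cdots\fP_m$ for $0\le m\le p$. Hence
$\varphi_j(\fp^{np+m})=\fp^n\fP_1\cdots\fP_m$ is an admissible ideal for all
$n\ge0$. An admissible ideal of $\cO_j$ is a finite intersection of such prime
powers, and a linear bijection preserves intersections and codimensions.

\emph{Proof of (c).} Put $w\defeq2(j+2)p^{j+2}$. Let $\psi$ be $\iota$ or
$\iota'$, and let $\deg$ denote $\deg_j$ or $\deg_{j+1}$ accordingly. Since
$\deg_jx=p^j$ and $\deg_{j+1}y_{j+1}\le2(j+2)p^{j+1}$, we have
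\begin{equation}
  \deg\psi(\va)\le\|\va\|+w .
  \label{eq:upper}
\end{equation}
We claim that, conversely,
\begin{equation}
  \deg\psi(\va)\ge\|\va\|-p(w+pg_j).
  \label{eq:lower}
\end{equation}
Let $\va\ne0$, $\|\va\|=pn$ and $\deg\psi(\va)=e$. Let $N$ be large, and let
$E_N$ consist of the tuples whose entries have degree at most $N$.
By~\eqref{eq:upper} and (F1), $\psi(E_N)$ is contained in the space of elements
of degree at most $pN+w$, with codimension at most
$(pN+w+1)-p(N+1-g_j)\le w+pg_j$. For each integer $i$ with
$N-n<i\le N+(w-e)/p$, choose $b_i\in\cO_j$ with $\deg_jb_i=i$, using (F2). The
elements $\psi(b_i\va)$ have degree $pi+e\le pN+w$. They are linearly
independent modulo $\psi(E_N)$, because every non-trivial combination of the
$b_i\va$ has an entry of degree greater than $N$. Therefore
$n+\lfloor(w-e)/p\rfloor\le w+pg_j$. As $w\ge p$, this gives~\eqref{eq:lower}.

Combining~\eqref{eq:M}, \eqref{eq:upper} and~\eqref{eq:lower}, we get
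$|\deg_{j+1}\varphi_j(f)-\deg_jf|\le W_j$ for all non-zero $f\in\cO_j$, if $c$
is a large enough absolute constant. The rule
$\varphi_j(f/a^p)\defeq\varphi_j(f)/a$ extends $\varphi_j$ to a bijection
$F_j\to F_{j+1}$. The same inequality holds for the extension, since
$\deg_{j+1}a=\deg_ja^p$. By continuity, $\varphi_j$ extends to a bijection of
the completions with the same bound and with property (a).

Finally, by (F1) and (F2), the map $B(2g_j-1)\to V/(\cO_j\oplus\cO_j)$ is onto
and its kernel has $p^{2g_j}$ elements. So $\cO_j\oplus\cO_j$ has covolume
$p^{2g_j-2}$. Since $\varphi_j$ maps it onto $\cO_{j+1}\oplus\cO_{j+1}$, it
multiplies volumes by $p^{2(g_{j+1}-g_j)}$. \qed

\subsection{Proof of Lemma~\ref{lem:random}}
\label{sec:proof:random}

Write $\cO\defeq\cO_j$. Let $S$ be the set of pairs $(a,b)$ in $\cO$ with
$\deg a=R$, $\deg b\le R$ and $a\cO+b\cO=\cO$. We first show that
\begin{equation}
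  |S|\ge p^{2R-5g-2}.
  \label{eq:S}
\end{equation}
For an ideal $\fd$ of degree $e$, let $N(\fd)$ be the number of pairs $(a,b)$
in $\fd$ with $\deg a=R$ and $\deg b\le R$, and let
$N^*(\fd)\defeq(1-1/p)\,p^{2(R-e+1-g)}$. By (F1), both numbers lie between $0$
and $p^{2(R-e+1)}$, and they are equal if $e\le R-2g$. With the M\"obius
function $\mu$ on ideals, $|S|=\sum_\fd\mu(\fd)N(\fd)$. By (F3),
$\zeta\defeq\sum_\fd p^{-2\deg\fd}\le p^{3g+2}$, and so
\[
  \sum_\fd\mu(\fd)N^*(\fd)=(1-1/p)\,p^{2(R+1-g)}/\zeta\ \ge\ p^{2R-5g-1}.
\]
Again by (F3), replacing $N^*$ by $N$ changes the sum by at most
\[
  \sum_{e>R-2g}p^{3g+e+1}p^{2(R-e+1)}\le p^{R+5g+3}\le p^{2R-5g-2}.
\]
This proves~\eqref{eq:S}.

For each $(a,b)\in S$ fix $\tilde a,\tilde b\in\cO$ with
$a\tilde b-\tilde ab=1$. By (F2) we may subtract a multiple of $(a,b)$ from
$(\tilde a,\tilde b)$ so that $\deg\tilde a\le R+2g$. Then
$\tilde b=(1+\tilde ab)/a$ also has degree at most $R+2g$. Choose $(a,b)\in S$
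uniformly and put
\[
  \gamma\defeq\begin{pmatrix}a&\tilde a\\ b&\tilde b\end{pmatrix},
  \qquad\text{so that}\qquad
  \gamma^{-1}=\begin{pmatrix}\tilde b&-\tilde a\\ -b&a\end{pmatrix}.
\]
All these entries have degree at most $R+2g$, which bounds the distortion.

Let $v=(v_1,v_2)$ have degree $r$. We may assume that some $(a,b)\in S$ gives
$\deg\gamma^{-1}v\le m$, and we fix such a pair. Then $r\le m+R+2g$ and
$\deg(av_2-bv_1)\le m$. Let $(a',b')$ be any pair with the same property, and
put $\delta\defeq ab'-a'b$. The identities
\begin{align*}
  \delta v_1&=a'(av_2-bv_1)-a(a'v_2-b'v_1),\\
  \delta v_2&=b'(av_2-bv_1)-b(a'v_2-b'v_1)
\end{align*}
show that $\deg\delta\le R+m-r$. As $R+m-r\ge-2g$, (F1) leaves at most
$p^{R+m-r+2g+1}$ values for $\delta$. Two pairs with the same $\delta$ differ
by $\beta(a,b)$ with $\beta\in\cO$, because $a$ and $b$ are coprime. Since
$\deg a=R$, the factor $\beta$ is a constant. So there are at most
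$p^{R+m-r+2g+2}$ pairs $(a',b')$. Dividing by~\eqref{eq:S} gives the claim.
\qed

\subsection{Proof of Lemma~\ref{lem:one}}
\label{sec:proof:one}

Both conditions in Def.~\ref{def:good} will follow from the next lemma. For an
$\F_p$-subspace $\cM$ of $V$, let $n(\cM,m)$ be the number of non-zero vectors
in $\cM\cap B(m)$.

\begin{Lemma}
\label{lem:flatten}
For $j\in[J]$ let $\theta_j$ be a fixed $\F_p$-linear bijection of $V$ that has
distortion at most $W_j$ and multiplies volumes by at least $p^{-2G_{j+1}}$.
Let $\cM_J$ be a fixed subspace and $a$ an integer such that
$n(\cM_J,m)\le p^{2(m-a)}$ for all $m$. Put
$\cM_j\defeq\gamma_j^{-1}\theta_j\cM_{j+1}$ for $j=J-1,\ldots,0$. Then, for
every positive integer $\tau$,
\[
  \Pr\bigl[\,n(\cM_0,a-12\tau)>0\,\bigr]\le p^{22G_J-2\tau}.
\]
\end{Lemma}

\begin{proof}
Let $i$ be the least index with $R_i\ge4\tau$, or $i\defeq J$ if that index
exceeds $J$. Put $\kappa_J\defeq1$ and
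$\kappa_j\defeq p^{11G_{j+1}}\kappa_{j+1}$. We show by downward induction that,
for $i\le j\le J$,
\begin{equation}
  \E\,n(\cM_j,m)\le\kappa_j\,p^{2(m-a)}\qquad\text{for all }m\ge a-\tau .
  \label{eq:induction}
\end{equation}
For $j=J$ this is the hypothesis. Let $i\le j<J$, and abbreviate $W=W_j$,
$R=R_j$, $g=g_j$, $G=G_{j+1}$ and $\kappa=\kappa_{j+1}$. From $R=6W$ and
$R\ge4\tau$ we get $R\ge3W+2\tau$.

Let $\cN\defeq\theta_j\cM_{j+1}$. The subspace $\theta_jB(r-W)$ is contained in
$B(r)$, and comparing volumes shows that its index is at most $p^{2W+2G}$.
Hence $1+n(\cN,r)\le p^{2W+2G}\bigl(1+n(\cM_{j+1},r-W)\bigr)$. The induction
hypothesis now gives
\begin{equation}
  \E\,n(\cN,r)\le2\kappa\,p^{2G+2(r-a)}\qquad\text{for all }r\ge a+W .
  \label{eq:large}
\end{equation}
So the distortion $W$ has no effect on the count in large balls.

Fix $m\ge a-\tau$. The number $n(\cM_j,m)$ counts the non-zero $v\in\cN$ with
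$\deg\gamma_j^{-1}v\le m$. The matrix $\gamma_j$ is independent of $\cN$, so
Lemma~\ref{lem:random} applies to each $v$. Only degrees
$r\defeq\deg v\le m+R+2g$ can contribute, and we cover them by three ranges.
\begin{itemize}
\item Let $r\le a-\tau-W$. The expected number of such $v$ is at most
  $\E\,n(\cM_{j+1},a-\tau)\le\kappa p^{-2\tau}\le\kappa p^{2(m-a)}$.
\item Let $a-\tau-W<r\le a+W$. By~\eqref{eq:large} and Lemma~\ref{lem:random},
  the expected contribution is at most
  \[
    2\kappa p^{2G+2W}\cdot p^{\,m-a+\tau+W-R+7g+4}
    \le2\kappa p^{2G+7g+4}\,p^{2(m-a)},
  \]
  because $3W+\tau-R\le-\tau\le m-a$.
\item Let $a+W<r\le m+R+2g$. The expected contribution is at most
  \[
    \sum_{r\le m+R+2g}2\kappa p^{2G+2(r-a)}\cdot p^{\,m-r-R+7g+4}
    \le4\kappa p^{2G+9g+4}\,p^{2(m-a)}.
  \]
\end{itemize}
The total is at most $7\kappa p^{2G+9g+4}p^{2(m-a)}$. Since $7\le p^3$ and
$g\le G-1$, this is at most $\kappa p^{11G}p^{2(m-a)}$, which
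proves~\eqref{eq:induction}.

As $G_{j+1}\ge2G_j$, we have $\kappa_i\le p^{22G_J}$. By Markov's inequality,
$n(\cM_i,a-\tau)>0$ with probability at most $p^{22G_J-2\tau}$. For $j<i$ the
map $\gamma_j^{-1}\theta_j$ has distortion at most $8W_j=\frac43R_j$, where
$R_j<4\tau$ and $R_{j+1}\ge2R_j$. These distortions add up to less than
$11\tau$. Hence $n(\cM_i,a-\tau)=0$ implies $n(\cM_0,a-12\tau)=0$.
\end{proof}

For the first condition in Def.~\ref{def:good}, take
$\theta_j\defeq\varphi_j^{-1}$, $\cM_J\defeq\fa\oplus\fa$ and
$a\defeq\deg\fa-1$. The hypotheses hold by Lemma~\ref{lem:transfer}(c) and
(F1), and $\cM_0=\cM(\fa)$. So, except with probability $p^{22G_J-2\tau}$,
\begin{equation}
  \cM(\fa)\cap B(\deg\fa-1-12\tau)=\{0\}.
  \label{eq:first}
\end{equation}

For the second condition we dualize. Let $\langle v,w\rangle$ be the
coefficient of $z^0$ in $v_1w_2-v_2w_1$. This pairing identifies $V$ with the
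space of continuous linear forms on $V$, and $B(m)^\perp=B(-m-1)$. For a linear
bijection $\theta$ of distortion at most $W$, define $\theta^*$ by
$\langle\theta v,\theta^*w\rangle=\langle v,w\rangle$. Then
$(\theta\cM)^\perp=\theta^*(\cM^\perp)$ for every subspace $\cM$. Taking
annihilators in $B(m-W)\subseteq\theta B(m)\subseteq B(m+W)$ reverses the
inclusions and preserves the indices. So $\theta^*$ also has distortion at most
$W$, and its volume factor is the reciprocal of that of $\theta$. Moreover
$\gamma_j^*=\gamma_j$, because $\det\gamma_j=1$.

Now take $\theta_j\defeq(\varphi_j^{-1})^*$,
$\cM_J\defeq(\fa\oplus\fa)^\perp$ and $a\defeq-\deg\fa-2g_J$. The space
$\cM_J\cap B(m)$ is the annihilator of $(\fa\oplus\fa)+B(-m-1)$. By (F2) its
dimension is at most $2\max(0,m-a)$, so $n(\cM_J,m)\le p^{2(m-a)}$. Thus
Lemma~\ref{lem:flatten} applies, with $\cM_0=\cM(\fa)^\perp$. Except with
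probability $p^{22G_J-2\tau}$, we have $\cM(\fa)^\perp\cap B(a-12\tau)=\{0\}$.
An open subspace with trivial annihilator is all of $V$, so this means
\begin{equation}
  \cM(\fa)+B(\deg\fa+2g_J+12\tau-1)=V .
  \label{eq:second}
\end{equation}
Together, \eqref{eq:first} and~\eqref{eq:second} imply that $\fa$ is
$(12\tau+2G_J)$-good. \qed

\subsection{Proof of Lemma~\ref{lem:classes}}
\label{sec:proof:classes}

Let $\mathcal C$ be the group of fractional ideals of $\cO_J$ modulo the
subgroup of ideals $x^ew\,\cO_J$ with $e$ and $w$ as in Def.~\ref{def:good}.
Let $H\subseteq\mathcal C$ be generated by the classes of the $L$ ideals
$\fp_\ell\cO_J$. By~\eqref{eq:period}, the coset of $H$ that contains
$\fa(\vm)$ depends only on the residues of the $m_\ell$ modulo $p^{J-j_\ell}$.
By~\eqref{eq:GL},
\[
  \sum_{\ell\in[L]}(J-j_\ell)=\sum_{j\in[J]}(J-j)\,G_{j+1}
  \le G_J\sum_{k\ge1}k\,2^{1-k}\le4L .
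\]
So at most $p^{4L}$ cosets occur, and it remains to bound $|H|$.

Let $H_1\subseteq H$ consist of the classes of principal ideals whose degree is
divisible by $p^J$. By (F3), its index is at most $p^{3g_J+J}\le p^{4L}$. The
units of $\cO_J$ are the non-zero constants. Hence each such principal ideal
has a unique generator $x^ew$ with $w\in1+z\F_p[[z]]$. Its class is trivial
exactly when $w\equiv1$ modulo $z^{16W_J+1}$. Thus $H_1$ embeds in the
multiplicative group of series $1+z\F_p[[z]]$ modulo $z^{16W_J+1}$.

Let $k$ be the least non-negative integer with $p^kL\ge16W_J$.
By~\eqref{eq:GL}, $W_J/L\le(p(J+2))^c$, and so $k=O(\lambda_J)$. A $p^k$-th
power is a series in $z^{p^k}$. Therefore the subgroup of $p^k$-th powers in
$H_1$ has at most $p^{16W_J/p^k}\le p^L$ elements. As a subgroup of an abelian
group with $L$ generators, $H_1$ can be generated by $L$ elements. So the
subgroup of $p^k$-th powers has index at most $p^{kL}$. Altogether there are at
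most $p^{(9+k)L}$ classes. \qed

\section{Function Fields}
\label{sec:ff}

Let $F$ be a function field of genus $g$ with constant field $\F_p$, let
$\infty$ be a rational place, and let $\cO$ be the Dedekind ring of functions
with no other pole. Let $\deg$ be the pole order at $\infty$, extended to the
completion $\F_p((z))$. The principal ideal $f\cO$ has degree $\deg f$. Facts
(F1)--(F3) follow from the theorems of Riemann--Roch and Hasse--Weil,
see~\cite[Chs.~1 and~5]{Sti}.

\begin{itemize}
\item[(F1)] Let $\fa$ be an ideal of degree $a$. The dimension of
  $\{f\in\fa:\deg f\le m\}$ is at least $m-a+1-g$ and at most $\max(0,m-a+1)$.
  It equals $m-a+1-g$ if $m-a\ge2g-1$.
\item[(F2)] By (F1), $\fa$ contains an element of every degree $m\ge a+2g$.
  Subtracting multiples of these elements shows that every element of
  $\F_p((z))$ is congruent modulo $\fa$ to one of degree at most $a+2g-1$.
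  Hence $\fa+\{f:\deg f\le m\}$ has codimension at most $\max(0,a+2g-1-m)$ in
  $\F_p((z))$.
\item[(F3)] The order of the ideal class group of $\cO$ is the divisor class
  number of $F$, which is at most $(1+\sqrt p)^{2g}\le p^{3g}$. A divisor class
  of degree $e$ contains at most $p^{e+1}$ effective divisors. So $\cO$ has at
  most $p^{3g+e+1}$ ideals of degree $e$.
\end{itemize}

We also use the following form of Artin--Schreier theory,
see~\cite[Prop.~3.7.8]{Sti} and~\cite{GS}.

\begin{itemize}
\item[(F4)] Let $h_1,\ldots,h_j\in\F_p[x]$. Suppose that every non-trivial
  $\F_p$-linear combination of them is, up to a summand $f^p-f$ with
  $f\in\F_p[x]$, a non-constant polynomial of degree prime to $p$ and at most
  $m$. Then the equations $y_i^p-y_i=h_i$ define an extension of $\F_p(x)$ of
  degree $p^j$ in which the pole of $x$ is totally ramified. Its genus is the
  sum of the genera of its $(p^j-1)/(p-1)$ subextensions of degree $p$, and
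  each of these is at most $(p-1)(m-1)/2$.
\end{itemize}

\end{document}
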